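# Arbitrary optimal dynamics in the growth maximization of positive linear systems with two integer matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which dynamics can be optimal when one maximizes the growth rate of a continuous time positive linear system with a single control. An optimal control can be taken constant in dimension 2 and periodic in dimension 3. We show that no such description survives in high dimension, even for two matrices with integer entries. A transitive subshift describes the optimal controls of such a pair if and only if an algorithm can list its forbidden words. With real entries, every homeomorphism of a finite-dimensional compact metric space occurs, and the size of the matrices depends only on the dimension of that space. In particular, for some integer pair every optimal control equidistributes to a measure of positive entropy. The proof turns an algebraic constraint on the control into a growth maximization problem. It then builds a constraint whose solutions carry out an infinite Diophantine search in each period.

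## I. Introduction

This paper concerns the long-time behaviour of the controls that make a positive linear system grow as fast as possible. We consider a segment of $n\times n$ matrices with positive off-diagonal entries,
$$\mathcal M=\{G+\alpha F:\ 0\le\alpha\le1\},$$
and the system
$$\dot x(t)=(G+\alpha(t)F)\,x(t),\qquad x(t)\in\mathbb R^n_+\setminus\{0\}. \tag{1}$$
The *mass* of a trajectory is $m(t)=\sum_i x_i(t)$. Let $\mathcal U$ be the space of measurable controls $\alpha:\mathbb R\to[0,1]$. It is compact and metrizable for the weak-$*$ topology, and it carries the shift flow $\sigma^t\alpha=\alpha(\cdot+t)$.

Let $\lambda=\lambda(\mathcal M)$ be the largest value of $\limsup_{t\to\infty}t^{-1}\log m(t)$. A control is *optimal* if $t^{-1}\log m(t)\to\lambda$. Calvez, Gabriel and Gaubert [6] studied $\lambda$ through the non-linear eigenproblem
$$e^{\lambda t}v(x)=\sup_{\alpha,\ x(0)=x}v(x(t)),\qquad t\ge0. \tag{2}$$
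By an *eigenfunction* we mean a nonzero solution that is sublinear and order preserving on $\mathbb R^n_+$, that is, a monotone Barabanov norm [1]. It is positive away from $0$, because the flow sends nonzero vectors into the open orthant.

Let $\mathcal I(v)$ be the set of controls having a trajectory on $\mathbb R$ along which $e^{-\lambda t}v(x(t))$ is constant. In the language of weak KAM theory [9], the intersection of the sets $\mathcal I(v)$ is the *Aubry set* and their union is the *Mañé set*.

A compact subset of $\mathbb R^N$ is *effectively closed* if its complement is the union of a recursively enumerable list of rational open balls. A homeomorphism or flow is *transitive* if the $\omega$-limit set of some point is the whole space. All suspensions below have a constant roof.

**Theorem 1.** *For every $d$ there is an $n$ with the following property. Let $h$ be a homeomorphism of a nonempty compact set $X\subset[0,1]^d$. Then there are a segment $\mathcal M$ of $n\times n$ matrices as above, with $\lambda(\mathcal M)=0$, and a compact shift-invariant set $Z\subset\mathcal U$ such that:*

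1. *The shift flow on $Z$ is topologically conjugate to a suspension of $h$. Each $\alpha\in Z$ has a trajectory $x_\alpha$ of constant mass $1$, and $\alpha\mapsto x_\alpha(0)$ embeds $Z$ in the simplex.*
2. *$Z=\mathcal I(v)$ for some eigenfunction $v$. If $h$ is transitive, this holds for every eigenfunction.*
3. *A control $\alpha$ is optimal if and only if $t^{-1}\int_0^t\operatorname{dist}(\sigma^s\alpha,Z)\,ds\to0$. If the mass does not tend to $0$, then $\operatorname{dist}(\sigma^t\alpha,Z)\to0$.*
4. *If the graph of $h$ is effectively closed, then $G$ and $F$ can be taken with integer entries.*

Every finite-dimensional compact metric space embeds in a cube, and finite dimension is necessary for item 1.

For subshifts, item 4 has a converse. A subshift is *effective* if the set of words that do not occur in it is recursively enumerable.

**Corollary 2 (Characterization).** *A transitive subshift has a suspension conjugate to the Mañé set of a system (1) with integer matrices if and only if it is effective.*

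**Corollary 3 (Unavoidable chaos).** *There is a system (1) with integer matrices and $\lambda=0$ whose optimal controls all equidistribute to one shift-invariant measure of positive entropy. If the orbit closure of a control has zero topological entropy, then that control makes the system decay exponentially.*

These results answer, in high dimension, the question raised in [6] about the dynamics of optimal trajectories. In dimension 2, some constant control is optimal [12], [6]. In dimension 3 a periodic control can do better [8], [6]. Bochi and Morris [2], after Chitour, Gaye and Mason [7], proved that constant and periodic controls then suffice.

Morris [18] found four $4\times4$ matrices for which a quasi-periodic control is optimal and no periodic control is. He conjectured that positive examples exist and asked whether two matrices are enough. Corollary 3 contains both statements. Shevchenko, Liu and Liu [21] proved that uniform stability is undecidable for three Metzler matrices, by a reduction from discrete time. In discrete time, optimal sequences can be forced to be Sturmian [5] or to have polynomial complexity of any degree [13], and zero entropy was proved for a class of $2\times2$ matrices in [3].

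Realization theorems are familiar when one may choose an arbitrary function, as with Mañé's Lagrangians [16] or in ergodic optimization [15]. Here one chooses finitely many numbers, which in item 4 are integers. Corollary 2 is closer in spirit to Hochman's description of the subactions of multidimensional sofic shifts [14].

The proof uses three older ideas.

- Iterated integrals form an algebra and satisfy bilinear equations, as in the work of Chen and Fliess [10].
- An algebraic differential equation can let flat pulses be concatenated freely, as Rubel [20] observed. His theorem, like that of Bournez and Pouly [4], provides a solution close to a given function. We need instead to prescribe the whole set of bounded solutions.
- Diophantine problems can be coded by the sign of an elementary function of one real variable, as in Richardson's work [19]. We need a version in which that function solves a linear differential equation.

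## II. Proof of Theorem 1

Step #1 reduces the theorem to finding one algebraic constraint on the control whose solutions form the required flow. The remaining steps build it.

The constraint forces a smoothed version $y$ of the control to alternate between *pulses* and *resets*. A pulse carries a pair $(z,z')$, and it blows up unless $z\in X$ and $z'=h(z)$. A reset is a fixed arc. It rewinds a clock and checks that the $z'$ of each pulse is the $z$ of the next.

### Step #1. From algebraic constraints to positive matrices

We use the control $u=U(2\alpha-1)$, where $U$ is a positive integer. For a bounded function $g$ and an integer $k\ge1$, let
$$I_kg(t)=\int_{-\infty}^te^{-k(t-s)}g(s)\,ds.$$
This is the unique bounded solution of $\dot\eta=-k\eta+g$.

An *iterated integral* is obtained from the constant $1$ by finitely many operations $\eta\mapsto I_k\eta$ and $\eta\mapsto I_k(u\eta)$. Let $\mathcal A$ and $\mathcal A_{\mathbb Q}$ be the real and rational spans of $1$ and the iterated integrals. They are algebras, by induction from
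$$(I_kg)(I_lg')=I_{k+l}(g\,I_lg'+g'\,I_kg).$$
Again by induction, their elements commute with the shift and are continuous in $(u,t)$ on $\{|u|\le U\}\times\mathbb R$.

**Proposition 4.** *Let $f\in\mathcal A$, and suppose that $Z=\{u:|u|\le U,\ f\equiv0\}$ is nonempty. Let $\eta=(\eta_1,\dots,\eta_{n-1})$ be a list of iterated integrals such that $f^2$ is affine in $\eta$. Assume that removing the outermost operation from an entry gives $1$ or another entry.*

*Then there is a segment of $n\times n$ matrices with positive off-diagonal entries, rational if $f\in\mathcal A_{\mathbb Q}$, such that:*

- *$\lambda=0$ and item 3 of Theorem 1 holds;*
- *$Z=\mathcal I(v)$ for some eigenfunction, and for all of them if the flow on $Z$ is transitive;*
- *for $u\in Z$, a fixed injective affine image of $\eta(t)$ is a trajectory of mass $1$.*

*Proof.* Multiply each integral of depth $j$ by $\delta^j$, with $\delta>0$ rational. Then
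$$\dot\eta=(-D+E(u))\eta+b(u).$$
Here $D$ is diagonal with positive integer entries, and $E,b$ are affine in $u$ and of size $O(\delta)$. Write $f^2=\beta_0+\langle\beta,\eta\rangle$. For rational $\epsilon>0$ consider the linear system
$$\dot m=-\epsilon(\beta_0m+\langle\beta,W\rangle),\qquad \dot W=(-D+E(u))W+b(u)m.$$

Fix an integer $R>\operatorname{tr}D$. Use the coordinates $x_i=(W_i+m)/R$ for $1\le i<n$, and $x_0=m-\sum_{i\ge1}x_i$. The mass is then $m$. Without the terms containing $\epsilon$, $E$ and $b$, the system is
$$\dot x_i=-D_ix_i+\frac{D_i}Rm,\qquad \dot x_0=\sum_{i\ge1}D_ix_i-\frac{\operatorname{tr}D}Rm.$$
All its off-diagonal entries are positive. They remain so if we choose first $\delta$ and then $\epsilon$ small. We also take $\delta$ so small that $\|E(u)\|\le1/2$ and that the point $(m,W)=(1,\eta)$ always lies in the open orthant.

*The loss of mass.* Along a trajectory put $\Delta=W/m-\eta$ and $\ell=f^2+\langle\beta,\Delta\rangle$. Both $W/m$ and $\Delta$ are bounded, and
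$$\frac d{dt}\log m=-\epsilon\ell,\qquad \dot\Delta=(-D+E(u))\Delta+\epsilon\ell\,W/m.$$
Hence
$$|\Delta(t)|\le e^{-(t-s)/2}|\Delta(s)|+C\epsilon\int_s^te^{-(t-t')/2}|\ell(t')|\,dt'. \tag{3}$$
Integration gives $\int_s^t|\ell-f^2|\le C|\Delta(s)|+C\epsilon\int_s^t|\ell|$, with $C$ independent of $\epsilon$. For small $\epsilon$ it follows that
$$\int_s^t|\ell-f^2|\le C|\Delta(s)|+\frac12\int_s^tf^2, \tag{4}$$
and therefore
$$\frac\epsilon2\int_s^tf^2-C|\Delta(s)|\ \le\ \log\frac{m(s)}{m(t)}\ \le\ \frac{3\epsilon}2\int_s^tf^2+C|\Delta(s)|. \tag{5}$$

For $u\in Z$, the curve $(1,\eta(t))$ is a trajectory. With (5), this gives $\lambda=0$.

By (5), a control is optimal exactly when the time average of $f^2$ tends to $0$. An invariant measure gives $f^2$ integral $0$ exactly when it is carried by $Z$. Applying this to the limit points of the empirical measures proves the first part of item 3. If the mass does not tend to $0$, then $\int_0^\infty f^2<\infty$, so every limit point of $\sigma^tu$ lies in $Z$.

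*Eigenfunctions.* Let $\Sigma$ be the set of states $(1,\eta(0))$ for $u\in Z$. We claim that $\mathcal I(v)=Z$ for every eigenfunction $v$ that is constant on $\Sigma$. The inclusion $Z\subset\mathcal I(v)$ is clear.

Conversely, suppose $v$ is constant along a trajectory defined on $\mathbb R$. Then $m$ is bounded above and below. By (5) and (4), $f^2$ and $\ell$ are integrable on $\mathbb R$. By (3), $\Delta\to0$ at $\pm\infty$. The limit points of $\sigma^tu$ at $\pm\infty$ lie in $Z$, so $x/m$ approaches $\Sigma$ at both ends. Thus $m$ has the same limit at both ends, and (5) gives $f\equiv0$. This proves the claim.

Let $v_t(x)$ be the largest mass reachable from $x$ in time $t$. These functions are sublinear and order preserving. By (5) they are uniformly comparable to the mass, and hence equi-Lipschitz. Now $v_{t+s}(x)$ is the maximum of $v_t$ on the compact set reachable from $x$ in time $s$. So $v=\limsup_{t\to\infty}v_t$ solves (2).

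Start from a point of $\Sigma$, keep the past of the corresponding control, and choose any future. Then $\Delta(0)=0$, so the mass never exceeds $1$. Thus $v=1$ on $\Sigma$, and $\mathcal I(v)=Z$.

Finally, every eigenfunction is non-increasing along trajectories, hence constant on their $\omega$-limit sets. In the transitive case it is therefore constant on $\Sigma$. ∎

### Step #2. A Diophantine search along the real line

Put $\chi(t)=1-\cos2\pi t$. It is comparable to $\operatorname{dist}(t,\mathbb Z)^2$.

**Lemma 5.** *Let $K\subset\mathbb R^N$ be compact and effectively closed. There is a polynomial $\Psi$ in $T$, in $w\in\mathbb R^N$, and in finitely many of the functions $\cos2\pi T^j$, $\sin2\pi T^j$, with coefficients in $\mathbb Q(\pi)$, such that:*

- *if $w\in K$, then $\Psi(T,w)\ge0$ for all real $T$;*
- *if $w\notin K$, then $\liminf_{T\to+\infty}\Psi(T,w)<0$.*

*Proof.* Consider the pairs $(a,b)\in\mathbb Z^N\times\mathbb Z$ with $b\ge1$ such that the closed ball of centre $a/b$ and radius $1/b$ misses $K$. By compactness they form a recursively enumerable set. By the Davis–Putnam–Robinson–Matiyasevich theorem [17], this set is the projection of the set of integer zeros of an integer polynomial $P(\nu)$, where $\nu=(a,b,\dots)\in\mathbb Z^l$. Put
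$$V(\nu,w)=(bw-a,\ P(\nu)).$$
If $w\in K$, then $|V|\ge1$ on $\mathbb Z^l$. If $w\notin K$, Dirichlet's theorem gives pairs with $|bw-a|<1/2$ and $b$ arbitrarily large. So $|V|<1/2$ at some point of $\mathbb Z^l$.

For $1\le i\le l$ let $k_i=2l+2i$, and define
$$\nu_i(T)=\frac{k_i+1}{2\pi}\,T\sin2\pi T^{k_i},$$
$$\mu(T)=C\sum_i\Big[\chi(T)+\chi(k_iT^{k_i+1})+T^2\chi(T^{k_i})^2+(1+T^2)^{k_i}\chi(T)^2\Big].$$
For a large integer $C$ these functions have two properties.

*(a) $\operatorname{dist}(\nu(T),\mathbb Z^l)^2\le\mu(T)$ for all $T$.*

Fix $k=k_i$. Using nearest integers, write $T=q+\delta$, $T^k=q_1+\delta_1$ and $kT^{k+1}=q_2+\delta_2$. The integer $q_2-(k+1)qq_1+q^{k+1}$ equals
$$\big[q^{k+1}-T^{k+1}-(k+1)T^k(q-T)\big]+(k+1)q\delta_1-\delta_2.$$
The bracket is $O((1+|T|)^k\delta^2)$. Also $(k+1)q\delta_1-\nu_i(T)=O(|\delta|+|T|\delta_1^2)$. This proves (a).

*(b) For every $\nu^*\in\mathbb Z^l$ there is a sequence $T\to+\infty$ along which $\nu(T)\to\nu^*$ and $\mu(T)\to0$.*

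Let $q\to\infty$ through multiples of $\prod_jk_j(k_j+1)$, and take
$$T=q+\delta,\qquad\delta=\sum_j\frac{\nu^*_j}{k_j(k_j+1)q^{k_j}}=O(q^{-k_1}).$$
Expand $T^{k_i}$ and $k_iT^{k_i+1}$ in powers of $\delta$. The terms of order at least two are $O(q^{-5})$, since $k_i\le2k_1-4$. In the linear terms, the indices $j<i$ contribute integers. So, modulo $1$,
$$T^{k_i}\equiv\frac{\nu_i^*}{(k_i+1)q}+O(q^{-3}),\qquad k_iT^{k_i+1}\equiv O(q^{-2}).$$
Together with $T^{2k_i}\delta^4\to0$, this proves (b).

Choose a rational polynomial $\Lambda(\nu)\ge1$ that bounds the Lipschitz constant of $V(\cdot,w)$ on the unit ball centred at $\nu$, for all $w\in K$. Set
$$\Psi(T,w)=|V(\nu(T),w)|^2+\Lambda(\nu(T))^2\mu(T)-\tfrac12.$$
Let $w\in K$ and $s=\Lambda\sqrt\mu$. If $s\ge1$, then $\Psi\ge0$. Otherwise (a) gives $|V|\ge1-s$, and $(1-s)^2+s^2\ge1/2$. The assertion for $w\notin K$ follows from (b). ∎

We apply the lemma to one set, which depends only on $d$. Let $B_1,B_2,\dots$ enumerate the rational open balls of $\mathbb R^{2d}$. For a set $S$ of positive integers, let $K(S)=[0,1]^{2d}\setminus\bigcup_{j\in S}B_j$. Let $S_1,S_2,\dots$ be a standard enumeration of the recursively enumerable sets. Put $N=2d+1$ and
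$$K=\bigcup_S K(S)\times\Big\{\sum_{j\in S}\frac2{3^j}\Big\}\ \cup\ \bigcup_{i\ge1}K(S_i)\times\Big\{2+\frac1i\Big\}\ \cup\ \big([0,1]^{2d}\times\{2\}\big).$$
This set is compact and effectively closed. The graph of $h$ is its slice at some value $w_N=\tau$ of the last coordinate. **If the graph is effectively closed, we can take $\tau$ rational.** The number $\tau$ is the only way in which $h$ enters the equations below.

Let $j_0$ bound the exponents $j$ occurring in $\Psi$, and define
$$\Phi_w(T)=\sum_{j=1}^{j_0}\chi(T^j)+T^2+\sum_{i=1}^Nw_iT^{2i+2}+T^{2N+4}\Psi(T,w).$$
For every $w\in\mathbb R^N$, the function $\Phi_w/T^2$ is analytic and positive at $0$. Lemma 5 therefore gives
$$w\in K\ \Rightarrow\ \Phi_w\ge T^2,\qquad\qquad w\notin K\ \Rightarrow\ \Phi_w\text{ has a positive zero}. \tag{6}$$

We write $\Phi_w(T)=\mathbf F(T,w,\zeta)$ with $\zeta_j=e^{2\pi\mathrm iT^j}$. Here $\mathbf F$ is a polynomial over $\mathbb Q(\pi)$ in $T$, $w$, $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. For every $\zeta$ it satisfies
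$$\mathbf F(0,w,\zeta)=\sum_j(1-\operatorname{Re}\zeta_j). \tag{7}$$

### Step #3. Reading the data from the derivatives of one function

Write $\partial=d/dT$.

**Lemma 6.** *(a) There are linear differential operators $L_0,\dots,L_N$ with coefficients in $\mathbb Q(\pi)[T]$, and $L'_1,\dots,L'_{j_0}$ with coefficients in $\mathbb Q(\mathrm i,\pi)[T]$, such that for all $w$*
$$L_0\Phi_w=1,\qquad L_i\Phi_w=w_i,\qquad L'_j\Phi_w=e^{2\pi\mathrm iT^j}.$$

*(b) There is an operator $Q=\partial^M+\sum_{j<M}r_j(T,p)\partial^j$, with $M$ even and $r_j\in\mathbb Q[T,p]$, that annihilates every $\Phi_w$ when $p=2\pi$.*

*Proof.* Each $\Phi_w$ is a combination of a fixed finite list of functions $T^le^{\mathrm ipP(T)}$, where $p=2\pi$ and $P$ is an integer polynomial with $P(0)=0$. These functions are linearly independent. The coefficients in $\Phi_w$ of $T^2$, $T^{2i+2}$ and $e^{\mathrm ipT^j}$ are $1$, $w_i$ and $-1/2$.

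Let $R_j$ be the row vector with entries $e^{-\mathrm ipP}\partial^j(T^le^{\mathrm ipP})$. These entries are polynomials in $(T,p)$.

Take $p=2\pi$. At each complex $T$ the rows $R_j$, $j\ge0$, span the whole space, because a nonzero entire function cannot vanish to infinite order. They therefore generate the full free module over $\mathbb Q(\mathrm i,\pi)[T]$. So for each function of the list, some operator sends it to $e^{\mathrm ipP}$ and kills the others. This proves (a), after taking real parts for $L_0,\dots,L_N$.

Now let $p$ be an indeterminate. The ring $\mathbb Q(\mathrm i)[T,p]$ is Noetherian, so for all large $M$ the row $R_M$ is a combination of the earlier rows. Taking real parts proves (b). ∎

### Step #4. Pulses

A pulse occupies the interval $0\le t\le\log2$. On it put $c=e^{-t}$ and
$$T=\frac1c+\frac1{c-1/2}+\frac1{c-1}. \tag{8}$$
Then $T$ increases from $-\infty$ to $+\infty$, and $\partial=\rho(c)\,d/dt$, where
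$$\frac1{\rho(c)}=c\left(\frac1{c^2}+\frac1{(c-1/2)^2}+\frac1{(c-1)^2}\right).$$
The rational function $\rho$ has no real pole.

Fix an integer $k\ge1$ such that $2k-1$ exceeds the total degree of every $r_j$. Put $a(T)=T^2e^{-T^{2k}}$. For $w\in K$ and $s\in\mathbb R$, the pulse is
$$y=e^t(1+\varphi_{s,w}),\qquad\varphi_{s,w}=s\left(\frac{a(T)}{\Phi_w(T)}\right)^{1/3}. \tag{9}$$
The function $\Phi_w/T^2$ is at least $1$, and its derivatives grow at most polynomially. So $\varphi_{s,w}$ is smooth in $t$ and flat at both ends. It depends continuously on $(s,w)$, together with all its derivatives.

For $T\ne0$, every derivative of $y$ is a rational function over $\mathbb Q$ of the $N+2j_0+3$ quantities
$$c,\quad\varphi_{s,w},\quad\pi,\quad w,\quad\operatorname{Re}\zeta,\quad\operatorname{Im}\zeta.$$
Fix an even integer $r$ that exceeds by at least $2$ both this number and the orders of the operators in Lemma 6. Write $J=(y,\dot y,\dots,y^{(r-1)})$.

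Treat the listed quantities as independent variables, and let $\mathcal V\subset\mathbb C^r$ be the Zariski closure of the image of the resulting rational map. It is defined over $\mathbb Q$, has codimension at least $2$, and contains all jets of pulses. Choose $H\in\mathbb Q[J]$ whose real zero set is $\mathcal V\cap\mathbb R^r$.

Every pulse starts at the jet $(1,\dots,1)$ and ends at the jet $(2,\dots,2)$.

### Step #5. The reset arc and the clocks

A reset lasts a time $\log6$. We parametrize it by a variable $\xi$ with $\dot\xi=-\xi$, which decreases from $2$ to $1/3$. Let
$$\mathcal R=\mathbb Q[\xi,\ \xi^{-1},\ (1+\xi^2)^{-1}].$$
For $Y\in\mathcal R$, let $J_Y(\xi)$ be its jet with respect to time.

**Lemma 7.** *There is $Y\in\mathcal R$ such that:*

*(a) $J_Y(2)=(2,\dots,2)$ and $J_Y(1/3)=(1,\dots,1)$;*

*(b) $J_Y(\xi)\notin\mathcal V$ for all other $\xi$;*

*(c) $(\dot Y,\ddot Y)$ never vanishes, and the components of $J_Y$ generate the $\mathbb Q$-algebra $\mathcal R$.*

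*Proof.* Take a rational polynomial $Y_0$ satisfying (a), and put
$$Y=Y_0+(\xi-2)^r(\xi-\tfrac13)^r\left(\frac1\xi+\frac1{1+\xi^2}+\xi^{2r}+S(\xi)\right),\qquad\deg S<2r.$$
Allow $S$ to be complex. By Hermite interpolation, the jets of $Y$ at any two points of $\mathbb C\setminus\{0,\pm\mathrm i,2,1/3\}$ can be prescribed freely.

At one such point, each of the conditions $J_Y\in\mathcal V$ and $\dot Y=\ddot Y=0$ has codimension at least $2$ in $S$. For a fixed pair of distinct points of $\mathbb C\setminus\{0,\pm\mathrm i\}$, equality of the jets has codimension $r>2$, or is excluded by (a). Letting the points vary, we see that all bad $S$ lie in a proper algebraic subset. Choose a rational $S$ outside it.

Then $J_Y$ is an injective immersion of $\mathbb C\setminus\{0,\pm\mathrm i\}$. It is proper, because $Y$ has poles at $0$, $\pm\mathrm i$ and $\infty$. So it is a closed embedding, and its components generate $\mathcal R\otimes\mathbb C$. By linear algebra they generate $\mathcal R$ over $\mathbb Q$. ∎

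Thus the curve $\mathcal C=J_Y(\mathbb R\setminus\{0\})$ is defined by rational polynomial equations. On it, $\xi$ and $1/\xi$ are rational polynomials in $J$.

Let $\gamma\in H\cdot\mathbb Q[J]$. A solution of $\dot c=-c+\gamma(J)$ decays freely during a pulse. During a reset, $c/\xi$ increases by
$$\int_{1/3}^2\gamma(J_Y(\xi))\,\xi^{-2}\,d\xi. \tag{10}$$

By Lemma 7, the integrand can be any element of the nonzero ideal $H(J_Y)\mathcal R$. This ideal contains a nonzero polynomial prime to $1+\xi^2$. Rational multiples of the square of that polynomial give (10) any rational value. By Bézout's identity, the ideal also contains $1/(1+\xi^2)$ plus a polynomial, and
$$\int_{1/3}^2\frac{d\xi}{1+\xi^2}=\frac\pi4.$$

We can therefore choose $\gamma_0,\gamma_1,\gamma_2\in H\cdot\mathbb Q[J]$ for which (10) equals
$$\frac{11}4,\qquad\frac{11}4,\qquad2\pi\cdot\frac{11}4$$
respectively, the first two integrands being distinct polynomials. Given a bounded control $u$, define
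$$y=I_1^{\,r}u,\qquad c=I_1\gamma_0(J),\qquad c_1=I_1\gamma_1(J),\qquad c_2=I_1\gamma_2(J).$$
The components of $J$ and these three *clocks* belong to $\mathcal A_{\mathbb Q}$. The third clock will supply the number $2\pi$ to equations with rational coefficients.

If $c$ and $c_1$ start a reset at the value $1/2$, they follow two distinct rational polynomials $C(\xi)$ and $C_1(\xi)$. Both end at the value $\frac13(\frac14+\frac{11}4)=1$. Let $\Theta\in\mathbb Q[c,c_1]$ be an irreducible equation of the plane curve $(C,C_1)$. This curve is not the diagonal, so the polynomial $\Theta(c,c)$ is nonzero.

### Step #6. The constraint

Regard $J,c,c_1,c_2$ as variables, and define $T$ by (8). Put
$$\varphi=cy-1,\qquad p=c_2/c,\qquad\Phi=a(T)/\varphi^3.$$
Derivatives of $\Phi$ are computed formally, using $\partial=\rho(c)\,d/dt$ and $\dot c=-c$. In all coefficients we replace $2\pi$ by $p$.

Let $L$ be an operator of order less than $r$ with coefficients polynomial in $(T,p)$. Then
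$$[L]:=e^{T^{2k}}\varphi^{r+2}L\Phi$$
is a polynomial in $T,p,\varphi,\partial\varphi,\dots$ It is divisible by $\varphi$ if the order of $L$ is at most $r-2$.

**The pulse equations** form three groups.

**(P1)** $H(J)=0$.

**(P2)** $(1+T^2)^{-k'}[Q]=0$, where $2k'=2+M(2k-1)$.

**(P3)** With $\kappa,w,\zeta$ defined by $\kappa=L_0\Phi$, $\kappa w_i=L_i\Phi$ and $\kappa\zeta_j=L_j'\Phi$:
$$\partial\kappa=0,\qquad\partial(\kappa w)=0,\qquad\partial(\kappa\zeta_j)=\mathrm ipjT^{j-1}\kappa\zeta_j,$$
$$|\zeta_j|^2=1,\qquad\Phi=\kappa\,\mathbf F(T,w,\zeta),\qquad w_N=\tau.$$

In (P3) we treat $p$ as a constant when differentiating. We multiply the last three relations by powers of $\kappa$, so that every relation is a homogeneous polynomial in the derivatives of $\Phi$. The exponential factor then cancels. Clearing denominators gives polynomial equations in $(J,c,c_2)$ over $\mathbb Q[\tau]$. The cleared denominators do not vanish when $1/2<c<1$, $p=2\pi$ and $\varphi\ne0$.

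Equation (P2) serves to prevent the clock from running down. By the choice of $k$,
$$[Q]=(2k)^M\varphi^{r-1}T^{2k'}+\big(\text{terms of total degree less than }2k'\text{ in }(T,p)\big).$$
The $\partial^j\varphi$ have no real poles. The only pole of $p$ is the simple pole $c=0$, which is also a simple pole of $T$. So the left side of (P2) can be written with a denominator that is a polynomial in $c$ without real zeros, and we clear that denominator. At $c=0$ we have $\varphi=-1$, and the left side equals $-(2k)^M$. Therefore
$$\text{the pulse equations have no solution with }c=0. \tag{11}$$

Next we record the data of a pulse. Multiply $L_0,\dots,L_N$ by a common denominator in $\mathbb Q[p]$, and call the resulting operators $\tilde L_i$. Put
$$g_i=\Theta(c,c_1)^2\,\Omega(c)\,[\tilde L_i].$$
Here $\Omega$ is a rational polynomial, positive on $(1/2,1)$, that clears all denominators.

Consider a pulse (9) with $s\neq0$, along which $c_1=c$ and $p=2\pi$. Then $\Phi=s^{-3}\Phi_w$. Hence $g_i=w_ig_0$, and
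$$\int_0^{\log2}\frac{e^t}2\,g_0\,dt=s^{r-1}\Gamma(w). \tag{12}$$
The function $\Gamma$ is continuous on $K$. It never vanishes, because the integrand has constant sign and only finitely many zeros.

Write $w=(z,z',\tau)$ with $z,z'\in\mathbb R^d$. Accordingly put $g=(g_1,\dots,g_d)$ and $g'=(g_{d+1},\dots,g_{2d})$. With $\theta=1/12$, define
$$A_0=I_1g_0,\qquad A=I_1(g'-\theta g),\qquad B=I_2\big(2c\,(g'-\theta^2g)\big).$$

**The reset equations** are
$$J\in\mathcal C,\qquad c=C(\xi),\qquad A_0=\frac\xi2,\qquad B=\frac\xi2A,$$
where $\xi$ is written as a polynomial in $J$.

Let $f_P$ and $f_R$ be the sums of the squared moduli of the pulse equations and of the reset equations. Our constraint is
$$f=f_Pf_R\in\mathcal A.$$
It is a polynomial in $\tau$ whose coefficients lie in $\mathcal A_{\mathbb Q}$ and depend only on $d$.

### Step #7. The bounded solutions of the constraint

Let $u\in L^\infty(\mathbb R)$ satisfy $f\equiv0$. Then $y$ is of class $C^{r-1}$, and all the variables above are bounded and Lipschitz.

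*The timing is rigid.* Let $O$ be the open set of times at which $f_P\ne0$. The reset equations hold on the closure of each component of $O$. Differentiating $y=Y(\xi)$ and $\dot y=\dot Y(\xi)$, and using Lemma 7(c), we get $\dot\xi=-\xi$ there.

Since $\xi$ and $1/\xi$ are bounded, each component is a bounded interval. At its endpoints $J\in\mathcal C\cap\mathcal V$. By Lemma 7(b), the component is a complete reset, from $\xi=2$ to $\xi=1/3$. In particular $c$ goes from $1/2$ to $1$ along it.

Outside $O$ we have $\dot c=-c$, by (P1). On a backward half-line missing $O$, boundedness would give $c=0$. On a forward half-line missing $O$, the variables would have a limit point with $c=0$. Both contradict (11).

So resets occur at arbitrarily large positive and negative times, and they are separated by intervals of length exactly $\log2$. We call these the *pulse intervals*.

The inputs of the three clocks are now known, and they have period $\log12$. By uniqueness of bounded solutions, $c_1=c$ and $c_2=2\pi c$ on pulse intervals, while $c_1=C_1(\xi)$ on resets. In particular $\Theta(c,c_1)$ vanishes on resets, and so does every $g_i$.

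*Each pulse interval contains a valid pulse.* The reset equations give $A_0=1$ at the end of every pulse interval. Over one period $A_0$ decays by the factor $\theta$. So on each pulse interval, with time measured from its start,
$$\int_0^{\log2}\frac{e^t}2\,g_0\,dt=1-\theta. \tag{13}$$
Hence $g_0\ne0$ at some interior time, and at that time $\varphi\ne0$ and $\kappa\ne0$. Let $\mathcal J$ be the component containing that time of the set $\{\varphi\ne0\}$ in the open pulse interval.

By (P3), $\kappa$ and $w$ are constant on $\mathcal J$, and $\zeta_j=e^{\mathrm i(2\pi T^j+\delta_j)}$ for some real constants $\delta_j$. So on the closure of $\mathcal J$ in the open pulse interval,
$$\kappa\,\varphi^3\,\mathbf F(T,w,\zeta)=T^2e^{-T^{2k}}. \tag{14}$$
An endpoint of $\mathcal J$ inside the pulse interval must therefore be the time at which $T=0$. In every case, that time lies in the closure of $\mathcal J$.

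Suppose $\mathbf F$ did not vanish at that time. Then (14) would make $|\varphi|$ comparable to $|T|^{2/3}$ on one side of it, which is impossible because $\varphi$ is $C^1$. By (7), all the $\delta_j$ are therefore $0$ modulo $2\pi$.

Thus $\mathbf F=\Phi_w$. Since $\Phi_w/T^2$ is positive at $0$, equation (14) shows that $\varphi\ne0$ at $T=0$. So $\mathcal J$ is the whole open interval, and by (14) the function $\Phi_w$ has no zero other than $0$. By (6), $w\in K$.

As $w_N=\tau$, we get $w=(z,h(z),\tau)$ with $z\in X$, and $y$ is a pulse (9). Since $r-1$ is odd, (12) and (13) determine its amplitude $s$ uniquely, as a continuous function of $z$.

*Consecutive pulses are linked.* Let $(z_j,z_j')$ be the data of the $j$-th pulse, and let $a_j,b_j$ be the values of $A,B$ at its end. Then
$$a_j=\theta a_{j-1}+(1-\theta)(z_j'-\theta z_j),\qquad b_j=\theta^2b_{j-1}+(1-\theta)(z_j'-\theta^2z_j). \tag{15}$$
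The reset equations give $a_j=b_j$ for all $j$. Subtracting, we find $a_{j-1}=(1-\theta)z_j$, and then $a_j=(1-\theta)z_j'$. Therefore
$$z_{j+1}=z_j'=h(z_j).$$

*Every orbit occurs.* Given $z\in X$, alternate resets with the pulses that have data $(h^jz,h^{j+1}z,\tau)$ and amplitudes fixed by (13). Start the pulse $j=0$ at time $0$. By Lemma 7(a), the resulting function $y$ is $C^{r-1}$ and piecewise smooth. Put $u_z=(1+d/dt)^ry$, so that $y=I_1^{\,r}u_z$. This control depends continuously on $z$, and $|u_z|\le U$ for some integer $U$ independent of $z$.

The clocks take the values found above. The pulse equations hold on pulse intervals, by Lemma 6 and the definition of $H$. By (13), $A_0=1$ at the end of each pulse. The bounded solutions of (15) are $a_j=b_j=(1-\theta)z_j'$. So the reset equations hold on resets, and $f\equiv0$.

We have proved that
$$Z=\{u:\ |u|\le U,\ f\equiv0\}=\{\sigma^tu_z:\ z\in X,\ t\in\mathbb R\},\qquad\sigma^{\log12}u_z=u_{h(z)}.$$

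*The state determines the point of the suspension.* If $H(J)\ne0$, we are inside a reset. Then $\xi$ gives the phase, and $A=(1-\theta)z'\xi/2$ gives $z'$. If $H(J)=0$, then $c$ gives the phase within a closed pulse interval. At an endpoint the previous formula applies. At an interior point, $J$ gives $w$ by Lemma 6(a).

Hence $(z,t)\mapsto\sigma^tu_z$ induces a continuous bijection from the compact suspension onto $Z$, which is a conjugacy. The values of $(J,c,A)$ at time $0$ separate the points of $Z$.

*Conclusion.* Apply Proposition 4 with a list of iterated integrals that expresses $J$, $c$, $A$ and $f^2$ for all $\tau$. This list depends only on $d$, and we obtain items 1 to 3. If $\tau$ is rational, so are $G$ and $F$. Multiplying them by a common denominator only rescales time, which gives item 4. ∎

## III. Optimal dynamics of integer pairs

*Proof of Corollary 2.* Embed an effective subshift in $[0,1]^2$ by writing the past and the future of a sequence as two Cantor expansions. The graph of the shift is then effectively closed. If the subshift is transitive, Theorem 1 gives an integer pair whose Mañé set is its suspension.

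Conversely, let $G,F$ be integer matrices, with Mañé set $\mathcal N$. Consider the quadruples $(\lambda',v,\alpha,x(\cdot))$ in which:

- $|\lambda'|$ is at most a fixed integer bounding the norms of the matrices of $\mathcal M$;
- $v$ is sublinear and order preserving, with $v(1,\dots,1)=1$;
- $x(\cdot)$ is a trajectory of $\alpha$ on $\mathbb R$, with mass $1$ at time $0$.

Such a $v$ is $1$-Lipschitz for the sup norm. So these quadruples form an effectively compact space, in the sense of computable analysis.

Equation (2) with $\lambda'$ in place of $\lambda$ forces $\lambda'=\lambda$. This equation and the constancy of $e^{-\lambda't}v(x(t))$ amount to a computable list of equalities between computable functions. The set $\mathcal N$ is the projection of their solution set. It is therefore effectively compact: if it misses a given effectively closed set, an algorithm eventually detects this.

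Suppose that $\mathcal N$ is conjugate to the suspension, with roof $t_*$, of a subshift $X$. For each letter $a$, let $\mathcal N_a$ be the compact set of points of the base section whose current letter is $a$. Cover $\mathcal N_a$ by a finite union $\mathcal B_a$ of rational closed balls of $\mathcal U$. Choose it so small that each point of $\mathcal B_a\cap\mathcal N$ is within time $t_*/4$ of $\mathcal N_a$. Fix also a rational closed interval that contains $t_*$ and lies in $(3t_*/4,5t_*/4)$.

A word $a_0\dots a_l$ occurs in $X$ exactly when there are $\alpha\in\mathcal N$ and times $0=t_0<\dots<t_l$, with consecutive differences in that interval, such that $\sigma^{t_j}\alpha\in\mathcal B_{a_j}$ for all $j$. By effective compactness, an algorithm eventually detects that no such choice exists. So $X$ is effective. ∎

## IV. Illustration: an integer pair whose optimal controls are chaotic

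*Proof of Corollary 3.* We use Grillenberger's construction [11]. Let $\mathcal W_0$ consist of three letters. Let $\mathcal W_{j+1}$ consist of the concatenations, in any order, of all the words of $\mathcal W_j$, each used once. Let $X$ be the set of bi-infinite sequences that are, for every $j$, concatenations of words of $\mathcal W_j$.

This subshift is nonempty and effective. Every word of $\mathcal W_{j+1}$ contains each block of $\mathcal W_j$ exactly once, so $X$ is uniquely ergodic.

Suppose $\mathcal W_j$ has $k_j$ words, of length $l_j$. Then $k_{j+1}=k_j!$ and $l_{j+1}=k_jl_j$, so
$$\frac{\log k_{j+1}}{l_{j+1}}\ge\frac{\log k_j}{l_j}-\frac1{l_j}.$$
All these words occur in $X$. Its topological entropy is therefore at least
$$\frac{\log6}3-\frac13-\frac1{18}-\frac1{12960}-\dots>\frac15.$$
By the variational principle, its unique invariant measure has positive entropy. The same holds for the unique invariant measure of any suspension.

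Take the integer pair given by Theorem 1. By item 3, the empirical measures of every optimal control converge to that measure on $Z$.

Now let $\alpha$ be a control whose orbit closure has zero topological entropy. No invariant probability measure on that closure is carried by $Z$. By compactness, the integrals of $f^2$ against these measures have a positive lower bound. So the time averages of $f^2$ along $\alpha$ have a positive lower limit, and (5) gives exponential decay. ∎

For this pair, every periodic or almost periodic control makes the population die out exponentially, while the controls in $Z$ keep its mass constant for ever.

The size $n$ produced by the proof is very large, and we have not tried to estimate it. The optimal controls take values inside the segment, and the pairs are specially constructed. The theorem does not decide what happens in dimension 4 or for a typical pair.

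## References

[1] N. E. Barabanov, An absolute characteristic exponent of a class of linear nonstationary systems of differential equations, *Siberian Math. J.* 29 (1988).

[2] J. Bochi and I. D. Morris, A Poincaré–Bendixson theorem for Bebutov shifts and applications to switched systems, arXiv:2601.05863.

[3] J. Bochi and M. Rams, The entropy of Lyapunov-optimizing measures of some matrix cocycles, *J. Mod. Dyn.* 10 (2016).

[4] O. Bournez and A. Pouly, A universal ordinary differential equation, *Log. Methods Comput. Sci.* 16 (2020).

[5] T. Bousch and J. Mairesse, Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture, *J. Amer. Math. Soc.* 15 (2002).

[6] V. Calvez, P. Gabriel and S. Gaubert, Non-linear eigenvalue problems arising from growth maximization of positive linear dynamical systems, arXiv:1404.1868.

[7] Y. Chitour, M. Gaye and P. Mason, Geometric and asymptotic properties associated with linear switched systems, *J. Differential Equations* 259 (2015).

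[8] L. Fainshil, M. Margaliot and P. Chigansky, On the stability of positive linear switched systems under arbitrary switching laws, *IEEE Trans. Automat. Control* 54 (2009).

[9] A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes.

[10] M. Fliess, Fonctionnelles causales non linéaires et indéterminées non commutatives, *Bull. Soc. Math. France* 109 (1981).

[11] C. Grillenberger, Constructions of strictly ergodic systems I. Given entropy, *Z. Wahrsch. Verw. Gebiete* 25 (1973).

[12] L. Gurvits, R. Shorten and O. Mason, On the stability of switched positive linear systems, *IEEE Trans. Automat. Control* 52 (2007).

[13] K. G. Hare, I. D. Morris and N. Sidorov, Extremal sequences of polynomial complexity, *Math. Proc. Cambridge Philos. Soc.* 155 (2013).

[14] M. Hochman, On the dynamics and recursive properties of multidimensional symbolic systems, *Invent. Math.* 176 (2009).

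[15] O. Jenkinson, Every ergodic measure is uniquely maximizing, *Discrete Contin. Dyn. Syst.* 16 (2006).

[16] R. Mañé, On the minimizing measures of Lagrangian dynamical systems, *Nonlinearity* 5 (1992).

[17] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[18] I. D. Morris, Stability with respect to periodic switching laws does not imply global stability under arbitrary switching, arXiv:2510.08074.

[19] D. Richardson, Some undecidable problems involving elementary functions of a real variable, *J. Symbolic Logic* 33 (1968).

[20] L. A. Rubel, A universal differential equation, *Bull. Amer. Math. Soc.* 4 (1981).

[21] I. O. Shevchenko, J. Liu and X. Liu, Uniform stability of continuous-time switched linear systems is undecidable, arXiv:2612.44214.
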